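# Exact Zero Mode of the Ballistic σ-Model in a Disordered Wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the zero mode of the ballistic σ-model of Muzykantskii and Khmelnitskii in a wire. The frequency, the number of channels and their velocities are arbitrary, and all three Wigner–Dyson classes are covered. In suitable coordinates the solution is exactly Gaussian. It gives the local a.c. conductance in closed form, from the ballistic regime to the localized one.

**1.** The ballistic σ-model [1] extends the field theory of disordered conductors to distances shorter than the mean free path. Its variable is a supermatrix $g$, with $g^2=1$, attached to each point of the Fermi surface. In a wire this surface consists of $2N$ points $a=\pm1,\dots,\pm N$ with velocities $v_a=-v_{-a}$, positive for $a>0$. The free energy becomes ($\hbar=1$)

$$
F=\frac18\int dx\,\mathrm{str}\Big\{i\omega\sum_a\frac{\Lambda g_a}{|v_a|}-\frac12\sum_{a,b}\frac{w_{ab}\,g_ag_b}{|v_av_b|}\Big\}-\frac1{16}\sum_a\mathrm{sgn}(v_a)\,\mathcal W\{g_a\}. \tag{1}
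$$

Here $\mathcal W$ is the Wess–Zumino term of Ref. [1]. The isotropic scattering considered there corresponds to $w_{ab}=1/2\pi\nu\tau$, where $\nu=\sum_a(2\pi|v_a|)^{-1}$ is the density of states.

The ballistic theory has been studied at its saddle points [2] and in perturbation theory [3]. Non-perturbative results for wires at finite frequency rely on one of three restrictions:

1. There is a single channel [4].
2. The motion is diffusive, $N\gg1$ and $\omega\tau\ll1$, so that the usual σ-model applies [5]. Its zero mode was found by Skvortsov and Ostrovsky [6] and, for all three classes, by Khalaf and Ostrovsky [7].
3. All channels are equivalent. Reflection eigenvalues and inverse delay times then form Laguerre ensembles [8,9].

Recently the admittance distribution, the density of states and the Lyapunov spectrum of the $N$-channel white-noise Schrödinger operator were also obtained exactly [10]. To our knowledge, no finite-frequency solution exists for the situation that Eq. (1) was designed for: many channels with different velocities, and arbitrary $\omega\tau$.

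In this letter all three restrictions are lifted. The main results are Eq. (6) for the zero mode and Eqs. (17), (18) for the conductance. We define the theory by the random Hamiltonian to which the procedure of Ref. [1] assigns the action (1). All statements below concern this Hamiltonian, and none uses a saddle-point approximation.

**2.** Listing the right movers first, we write

$$
H=-i\hat v\,\partial_x+V(x),\qquad \hat v=\mathrm{diag}(v_a),\qquad \Sigma=\mathrm{sgn}\,\hat v . \tag{2}
$$

Let $V_0$ be a Hermitian Gaussian white noise, understood in the Stratonovich sense. Its entries above the diagonal are independent and circular, with intensities $w_{ab}=w_{ba}=w_{-a,-b}$. Its diagonal entries are independent of these and may have any covariance.

In the unitary class, labelled $\epsilon=0$, we set $V=V_0$. In the orthogonal ($\epsilon=1$) and symplectic ($\epsilon=-1$) classes, $V=(V_0+V_0^\vee)/\sqrt2$, where

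$$
\begin{pmatrix}a&b\\c&d\end{pmatrix}^{\vee}=\begin{pmatrix}d^T&\epsilon b^T\\ \epsilon c^T&a^T\end{pmatrix}. \tag{3}
$$

This operation reverses products and preserves traces. Models of this type arise as weak-disorder limits of the Anderson model on a tube [11].

Our only assumption is that there are lengths $\ell_a=-\ell_{-a}$, positive for $a>0$, such that

$$
2\pi\nu\,w_{ab}\,(\ell_a-\ell_b)=v_a-v_b . \tag{4}
$$

Isotropic scattering satisfies Eq. (4) with $\ell_a=v_a\tau$. Every other odd increasing function $\ell(v)$ gives a solvable anisotropic model. Dividing Eq. (4) by $|v_b|$ and summing over $b$ yields the Boltzmann equation $\sum_bw_{ab}(\ell_a-\ell_b)/|v_b|=v_a$. Thus the $\ell_a$ are the transport mean free paths. We put

$$
\xi=2\sum_{a>0}\ell_a=2\pi\nu D,
$$

where $D$ is the diffusion coefficient.

Take a complex energy $z=E+i\eta$, $\eta>0$, which corresponds to $\omega=2i\eta$. Let $\varphi$ be the wave function multiplied by $|\hat v|^{1/2}$, and let $s=-x$. Then

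$$
\frac{d\varphi}{ds}=(-izA+i\Sigma U)\varphi,\qquad A=\hat v^{-1},\qquad U=|\hat v|^{-1/2}V|\hat v|^{-1/2}. \tag{5}
$$

The solutions decaying at $x\to+\infty$ are spanned by the columns of $Y=\binom1r$. The $N\times N$ matrix $r(x)$ is the reflection matrix of the half-wire $(x,\infty)$. It obeys $r^\dagger r<1$, and $r^T=\epsilon r$ when $\epsilon\ne0$. The average over a half-wire is what the zero mode of the transfer Hamiltonian of Eq. (1) encodes, so our task is to find the distribution of $r$.

We shall prove that, *for every $N$, $E$ and $\eta>0$,*

$$
r=X(1+X^\dagger X)^{-1/2},\qquad
X=\begin{cases}X_0,&\epsilon=0,\\ (X_0+\epsilon X_0^T)/\sqrt2,&\epsilon=\pm1,\end{cases} \tag{6a}
$$

*where the entries of $X_0$ are independent, centred, circular Gaussian variables with*

$$
\langle|(X_0)_{ab}|^2\rangle=\frac1{\kappa(\ell_a+\ell_b)},\qquad \kappa=4\pi\nu\eta . \tag{6b}
$$

Indices of $N\times N$ matrices are always positive. For $\epsilon=0$, the matrix $X^\dagger X$ belongs to the generalized Wishart ensemble that Borodin and Péché introduced in the study of directed percolation [12].

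**3.** The first step is to show that absorption acts as a gradient flow in the metric defined by the disorder. Introduce the projector $P=Y(Y^\dagger\Sigma Y)^{-1}Y^\dagger\Sigma$. With $X=r(1-r^\dagger r)^{-1/2}$, its diagonal blocks are $1+X^\dagger X$ and $-XX^\dagger$. Hence, for $\hat\ell=\mathrm{diag}(\ell_a)$,

$$
\Phi\equiv\mathrm{tr}\,\hat\ell P=\frac\xi2+\sum_{a,b>0}(\ell_a+\ell_b)|X_{ab}|^2 . \tag{7}
$$

A linear flow $d\varphi/ds=C\varphi$ induces $dP/ds=(1-P)CP+P\Sigma C^\dagger\Sigma(1-P)$. Equation (5) therefore gives

$$
\frac{dP}{ds}=\eta\,[[A,P],P]-iE[A,P]+i[\Sigma U,P]. \tag{8}
$$

Expand $U=\sum_\mu U_\mu\zeta_\mu(s)$ in independent real unit white noises. Denote the vector fields $i[\Sigma U_\mu,P]$ and $-i[A,P]$ by $L_\mu$ and $L_0$. Then $L_0\Phi=0$ and

$$
L_\mu\Phi=i\,\mathrm{tr}\,U_\mu M,\qquad M=[P,\hat\ell]\Sigma .
$$

The diagonal of $M$ vanishes, so the covariance of the noise gives

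$$
\sum_\mu (U_\mu)_{ab}\,\mathrm{tr}\,U_\mu M=\gamma\,\frac{w_{ab}M_{ab}}{|v_av_b|},\qquad \gamma=1+\epsilon^2 .
$$

For $\epsilon\ne0$ we have used $M^\vee=M$. This follows from $\Sigma^\vee=-\Sigma$, $\hat\ell^\vee=-\hat\ell$ and $\Sigma P^\vee\Sigma=1-P$, the last relation being a consequence of $r^T=\epsilon r$.

Inserting $M_{ab}=P_{ab}(\ell_b-\ell_a)\,\mathrm{sgn}\,v_b$ and using Eq. (4), we find

$$
\sum_\mu(L_\mu\Phi)\,(i\Sigma U_\mu)_{ab}=\gamma\,\frac{w_{ab}(\ell_a-\ell_b)}{v_av_b}P_{ab}=-\frac{\gamma}{2\pi\nu}[A,P]_{ab}. \tag{9}
$$

Commuting both sides with $P$ shows that the first term of Eq. (8) is the vector field $-(\kappa/2\gamma)\sum_\mu(L_\mu\Phi)L_\mu$. The generator of the diffusion (8) is thus

$$
\mathcal L=\frac12\,e^{\kappa\Phi/\gamma}\sum_\mu L_\mu\,e^{-\kappa\Phi/\gamma}L_\mu+EL_0 . \tag{10}
$$

**4.** The fields $L_\mu$ and $L_0$ belong to the action of a group $\mathcal G$ on the matrix ball $r^\dagger r<1$. For $\epsilon=0,1,-1$ this group is $U(N,N)$, $Sp(2N,\mathbb R)$ and $SO^*(2N)$, respectively. Its invariant measure is $dr/\det(1-r^\dagger r)^{2N}$ for $\epsilon=0$, and $dr/\det(1-r^\dagger r)^{N+\epsilon}$ otherwise [13].

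In the variable $X$ this is the flat measure $dX$, a known property of the map (6a) [14]. To check it, recall that the radial part of $dX$ is

$$
|\Delta(y)|^\beta\prod_{i=1}^n y_i^{\,b}\,dy_i , \tag{11}
$$

where $\Delta$ is the Vandermonde determinant and the $y_i$ are the distinct non-zero eigenvalues of $X^\dagger X$. The parameters are:

| Class | $n$ | $\beta$ | $b$ |
|---|---|---|---|
| $\epsilon=0$ | $N$ | 2 | 0 |
| $\epsilon=1$ | $N$ | 1 | 0 |
| $\epsilon=-1$, even $N$ | $N/2$ | 4 | 0 |
| $\epsilon=-1$, odd $N$ | $(N-1)/2$ | 4 | 2 |

For $\epsilon=-1$ each $y_i$ is doubly degenerate. The radial part of $dr$ has the same form in the variables $R_i=y_i/(1+y_i)$. The Jacobian is $\prod_i(1-R_i)^{-\beta(n-1)-b-2}$, which is the required power of the determinant.

By Eq. (7), the measure $d\mathsf P\propto e^{-\kappa\Phi/\gamma}dX$ is precisely the law (6). As a function of $r$, its density vanishes with all derivatives at the boundary of the ball. Integration by parts in Eq. (10) then gives $\int\mathcal Lu\,d\mathsf P=0$ for every function $u$ that is smooth on the closed ball. The Riccati equation for $r$ has polynomial coefficients and leaves the closed ball invariant, so its semigroup preserves such functions. Hence $\mathsf P$ is stationary.

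It remains to identify $\mathsf P$ with the law for the half-wire. Let the segment $(0,L)$ have reflection matrices $r_0,r_0'$ and transmission matrices $t,t'$. Terminating it by a reflector $r_1$ gives

$$
r(0)=r_0+t'r_1(1-r_0'r_1)^{-1}t .
$$

The flux $J=\varphi^\dagger\Sigma\varphi$ obeys $dJ/dx=-2\eta\,\varphi^\dagger|A|\varphi\le-2\eta|J|/v_{\max}$. Therefore $\|r_0'\|\le1$ and $\|t\|,\|t'\|\le e^{-\eta L/v_{\max}}$, so that

$$
\|r(0)-r_0\|\le\frac{e^{-2\eta L/v_{\max}}}{1-\|r_1\|}.
$$

We apply this bound twice: with $r_1$ equal to the true $r(L)$, and with $r_1$ drawn independently from $\mathsf P$. In each case the laws of $r_1$ and $r(0)$ do not depend on $L$, and $r(0)-r_0\to0$ in probability. The two laws of $r(0)$ must coincide, and Eq. (6) is proven.

**5.** We turn to the infinite wire. Let $G=(z-H)^{-1}$ and

$$
\sigma(\omega)=\big\langle\mathrm{tr}\,\hat v\,G(x+0,x;z_1)\,\hat v\,G(x,x+0;z_2)\big\rangle,\qquad z_{1,2}=E\pm(\omega/2+i0). \tag{12}
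$$

This is the Kubo conductance, in units of $e^2/h$, for an a.c. voltage dropped at the point where the current is measured. In a clean wire $\sigma=N$. We claim that, *at $\omega=2i\eta$,*

$$
\sigma=\langle\mathrm{tr}\,(1+X^\dagger X)^{-2}\rangle=\langle\mathrm{tr}\,(1-r^\dagger r)^2\rangle . \tag{13}
$$

Thus two half-wires are described by a single Gaussian matrix. The proof shows that the quantities being averaged also have the same distribution.

The solutions decaying to the left are spanned by $\binom{r'}1$. Their $\Sigma$-orthogonal complement is spanned by $Y'=\binom1{r'^\dagger}$, with projector $P'$. Mirror reflection preserves the class of models, and $\mathsf P$ is invariant under $r\to r^\dagger$. Hence $P$ and $P'$ are independent samples of $\mathsf P$.

The jump condition for the Green function gives

$$
|\hat v|^{1/2}G(x+0,x)|\hat v|^{1/2}=-i\Pi\Sigma,\qquad \Pi=Y(Y'^\dagger\Sigma Y)^{-1}Y'^\dagger\Sigma .
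$$

For $z_2=\bar z_1$, the trace in Eq. (12) therefore equals $\mathrm{tr}\,T$, where

$$
T=(Y'^\dagger\Sigma Y)^{-1}(Y'^\dagger\Sigma Y')(Y^\dagger\Sigma Y')^{-1}(Y^\dagger\Sigma Y). \tag{14}
$$

The eigenvalues of $T$ do not change when both subspaces are moved by the same element of $\mathcal G$.

Move the geodesic midpoint of the pair to the origin, so that $r=-r'^\dagger=\varrho$. A rotation from the maximal compact subgroup $\mathcal K$ makes $\varrho^\dagger\varrho=\varrho\varrho^\dagger$ diagonal. In this position

$$
Z\equiv P+P'-1=\mathrm{diag}(d,-d),\qquad d=\frac{1+\varrho^\dagger\varrho}{1-\varrho^\dagger\varrho},\qquad T=d^{-2}.
$$

If instead $r'$ is moved to the origin, then $T=(1+X^\dagger X)^{-1}$. The invariant measure on pairs is consequently the Haar measure $dh$ on $\mathcal G$ times the measure (11) with $y=d^2-1$. Since $\mathrm{tr}\,\hat\ell=0$, the statistical weight of a pair is $\exp[-(\kappa/\gamma)\,\mathrm{tr}\,\hat\ell\,hZh^{-1}]$.

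The integral over $h$ is known. For $\hat\alpha=\mathrm{diag}(\alpha,-\alpha)$ and $Z=\mathrm{diag}(d,-d)$ with positive $\alpha_a,d_a$,

$$
\int_{\mathcal G}dh\,e^{-\mathrm{tr}\,\hat\alpha hZh^{-1}}=\frac{\rm const}{\mathcal N(\alpha)\,\mathcal N(d)}\int_{\mathcal K}dk\,e^{-\mathrm{tr}\,\hat\alpha kZk^{-1}},\qquad \mathcal N(d)=\prod(d_a+d_b). \tag{15}
$$

The product runs over the independent entries $(a,b)$ of $X$, that is, over the positive non-compact roots. Equation (15) combines the Duistermaat–Heckman formula for holomorphic elliptic orbits (Theorem 2.2 and Sec. 4 of Ref. [15]) with the Harish-Chandra formula for $\mathcal K$ [16]. Both give the same alternating sum over the Weyl group of $\mathcal K$, and their denominators differ by the non-compact roots. Coinciding eigenvalues follow by continuity.

In terms of the distinct eigenvalues, in all three classes,

$$
\mathcal N(d)\propto\prod_{i<j}(d_i+d_j)^\beta\prod_id_i(d_i+1)^b .
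$$

Dividing the radial measure $|\Delta(d^2)|^\beta\prod_i(d_i^2-1)^bd_i\,dd_i$ by this product leaves the measure (11) with $y=d-1$.

Finally, $Z=\Sigma+\mathrm{diag}(y,-y)$, and $\Sigma$ commutes with $\mathcal K$. Up to a constant, the integral over $\mathcal K$ is therefore the angular average of the Gaussian weight of $X$. Thus the eigenvalues of $d$ are distributed as those of $1+X^\dagger X$, which proves Eq. (13).

**6.** The average (13) can be evaluated in closed form. Define

$$
B(p)=\prod_{a>0}\frac{p+\ell_a}{p-\ell_a},\qquad f(\lambda)=\oint\frac{dp}{2\pi i}\,B(p)\,e^{-p\lambda},\qquad \chi(\lambda)=1-\int_0^\lambda f, \tag{16}
$$

where the contour encloses all poles. The mean density $\rho_\epsilon$ of the eigenvalues of $W=\kappa X^\dagger X$ does not depend on $\kappa$ and equals

$$
\rho_0=\int_\lambda^\infty f^2,\qquad \rho_1=\rho_0-\frac{f\chi}2,\qquad \rho_{-1}=\rho_1+\frac{(-1)^N}2f+\frac{1-(-1)^N}2\,\delta(\lambda). \tag{17}
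$$

*At every frequency the conductance is*

$$
\sigma(\omega)=\int_0^\infty d\lambda\,\rho_\epsilon(\lambda)\,\frac{\kappa^2}{(\kappa+\lambda)^2},\qquad \kappa=-2\pi i\nu\omega , \tag{18}
$$

with the δ-function counted in full. The density $\rho_0$ is the diagonal of the kernel of Ref. [12], and the other two ensembles are relatives of the symmetrized models of Ref. [17]. The following derivation covers all three.

By continuity we may take the $\ell_a$ distinct. Then $B=1+\sum_ah_a/(p-\ell_a)$ and $f=\sum_ah_ae^{-\ell_a\lambda}$, with $a>0$ in all sums of this section.

The Gaussian weight contains the factor $e^{-\mathrm{tr}\,\ell W}$, where $\ell=\mathrm{diag}(\ell_1,\dots,\ell_N)$. For $\epsilon=0$ there is a second factor, containing $XX^\dagger$, whose parameters we hold fixed. The rest of the measure is invariant under unitary conjugation of $W$. So we may replace $e^{-\mathrm{tr}\,\ell W}$ by its unitary average, which is proportional to $\det(e^{-\ell_a\lambda_i})/\Delta(\ell)\Delta(\lambda)$ [16].

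Multiplying this determinant by $\sum_ie^{-q\lambda_i}$ is the same as summing its $N$ shifts $\ell_a\to\ell_a+q$. The Gaussian normalization is proportional to $1/\mathcal N(\ell)$. The Laplace transform $\hat\rho_\epsilon(q)$ is therefore the sum of the shifts of $\Delta(\ell)/\mathcal N(\ell)$, divided by the unshifted value. For $\epsilon=0$ only the second term of each factor $\ell_a+\ell_b$ is shifted. This gives

$$
\hat\rho_\epsilon(q)=\sum_ah_aB(-\ell_a-q)\times\begin{cases}1/q,&\epsilon=0,\\ 1/q-1/[2(\ell_a+q)],&\epsilon=1,\\ 1/q+1/(2\ell_a),&\epsilon=-1.\end{cases} \tag{19}
$$

Equation (17) follows on using

$$
\hat f(p)=1-B(-p),\qquad \hat\chi(p)=\frac{B(-p)}p,\qquad B(-\ell_a)=0,\qquad \chi=(-1)^N+\sum_a\frac{h_a}{\ell_a}e^{-\ell_a\lambda}.
$$

This establishes Eq. (18) at $z_2=\bar z_1$. Now $\|\Pi\|\le2/(1-\|r\|)$, and by Eq. (6) all moments of this bound are finite, locally uniformly in $z$. The average (12) is thus analytic for $\mathrm{Im}\,z_1>0>\mathrm{Im}\,z_2$ and is determined by its values at $z_2=\bar z_1$. Equation (18) then holds with $\omega=z_1-z_2$, and extends continuously to real $\omega\neq0$.

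The retarded–retarded term of the Kubo formula is proportional to $\langle\mathrm{tr}\,\Pi(z_1)[1-\Pi(z_2)]\rangle$, with both energies in the upper half-plane. The trace is holomorphic in $r(z_1)$ and $r(z_2)$, whose joint law is invariant under a common phase rotation. The average therefore equals the value at $r=0$, which is zero. The advanced–advanced term is its complex conjugate.

**7.** Two limits of Eq. (18) depend on the wire only through $\Omega=2\pi\nu\xi\omega$.

Consider first low frequencies at fixed $N$. Since $\ln B=\xi/p+O(p^{-3})$, we have $f(0)=\xi$ and $f'(0)=-\xi^2/2$. Also $\rho_0(0)=\sum_ah_a\hat f(\ell_a)=\xi$. Integration by parts gives $\sigma=\kappa\rho(0)+\kappa^2\rho'(0)\ln(1/\kappa\xi)+O(\kappa^2)$ for the regular part of $\rho$. Hence

$$
\mathrm{Im}\,\sigma=-c_1\Omega+O(\Omega^2),\qquad \mathrm{Re}\,\sigma=c_2\,\Omega^2\ln\frac1\Omega+O(\Omega^2). \tag{20}
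$$

Here $(c_1,c_2)=(1,1)$ in the unitary class, $(\frac12,\frac14)$ in the orthogonal class, and $(1,\frac12)$ in the symplectic class with even $N$. These coefficients are exact for any number of channels and any velocities. In the symplectic class with odd $N$ one channel is protected, and $\sigma=1+O(\Omega^2)$.

Next let $\max\ell_a/\xi\to0$ at fixed $m=2\sqrt{-i\Omega}$. On the circle $|p|=\xi$, the function $B$ approaches $e^{\xi/p}$ uniformly. With $u=\xi\lambda$, it follows that $f/\xi\to J_1(2\sqrt u)/\sqrt u$ and $\chi\to J_0(2\sqrt u)$.

The bounds $\rho_0\le\xi$ and $|\chi|\le1+\sqrt u$ (by the Schwarz inequality) give $\int_0^\lambda\rho_\epsilon\le{\rm const}\,(1+u)$. After one integration by parts, the limit may therefore be taken under the integral (18). Standard Bessel integrals yield

$$
\begin{aligned}
\sigma_0&=\frac{m^2}2I_1(m)K_1(m),\\
\sigma_1&=\sigma_0-\frac14+\frac{m^4}2\Big(\frac d{d(m^2)}\Big)^2\big[I_0(m)K_0(m)\big],\\
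\sigma_{-1}&=\sigma_1+\frac12-(-1)^N\frac{m^2}4K_2(m).
\end{aligned} \tag{21}
$$

This is the regime of the diffusive σ-model [6,7], obtained here as a controlled limit. At large $|m|$ we recover the classical value $m/4$ and the weak-localization correction $-\epsilon/4$.

**8.** Equation (6) also resolves the individual channels. Take $\epsilon=0$. The weight is unchanged when one left singular vector of $X$ is multiplied by a phase. Consequently $\langle|r_{ab}|^2\rangle=\langle\bar X_{ab}[X(1+X^\dagger X)^{-1}]_{ab}\rangle$, and Gaussian integration by parts gives the exact relation

$$
\langle|r_{ab}|^2\rangle=\frac{\langle(1-rr^\dagger)_{aa}\,(1-r^\dagger r)_{bb}\rangle}{\kappa(\ell_a+\ell_b)} . \tag{22}
$$

Let $N\to\infty$ at fixed $\eta$, with $v_a$ and $\ell_a$ in fixed compact subintervals of $(0,\infty)$. Then $\kappa$ is of order $N$. The two factors in the numerator are Lipschitz functions of $X$, so their variances are $O(1/N)$ by the Gaussian Poincaré inequality. Summing Eq. (22) over $a$, we obtain for $H_b=\langle(1-r^\dagger r)_{bb}\rangle$

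$$
H_b\Big[1+\sum_{a>0}\frac{H_a}{\kappa(\ell_a+\ell_b)}\Big]=1+O(1/N).
$$

For isotropic scattering this is Chandrasekhar's equation [18] for the function $H/\sqrt{1-\varpi}$, with albedo $\varpi=(1+2\eta\tau)^{-1}$. Equation (22) is thus the quantum form of his law of diffuse reflection.

As $\eta\to0$, the matrix $2\eta(1-r^\dagger r)^{-1}$, whose limit defines the inverse delay times, converges in law to $W/2\pi\nu$. When all $\ell_a$ are equal, this statement and Eq. (6) reduce to the Laguerre ensembles of Refs. [8,9].

**9.** Condition (4) has a simple meaning in the field theory. Put $S_a=\mathrm{sgn}(v_a)\,g_a$. For distinct $\ell_a$, the integrand of the first term in Eq. (1) becomes

$$
\frac18\sum_a\frac1{v_a}\,\mathrm{str}\,S_a\Big[i\omega\Lambda+\frac1{2\pi\nu}\sum_{b\ne a}\frac{S_b}{\ell_a-\ell_b}\Big].
$$

The coefficients of $1/v_a$ have the form of Gaudin's Hamiltonians [19], and Eq. (4) has the form of Manakov's condition for an integrable top [20]. Like the solution (6), these Hamiltonians depend only on the mean free paths and on $\nu\omega$. This observation was not used in the proofs.

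**10.** To summarize, in a wire satisfying Eq. (4), and in particular for the isotropic scattering of Ref. [1], the zero mode of the ballistic theory is known exactly. Averages of retarded and advanced Green functions at one point, taken at the energies $E\pm i\eta$, reduce to finite-dimensional Gaussian integrals. Radiative transfer, weak localization and strong localization follow from the same formula. Correlations between different points require the excited states of the transfer Hamiltonian, which we have not found.

---

[1] B. A. Muzykantskii and D. E. Khmelnitskii, JETP Lett. **62**, 76 (1995); cond-mat/9506093.

[2] B. A. Muzykantskii and D. E. Khmelnitskii, cond-mat/9601045; D. Gaspard and A. Goetschy, arXiv:2411.10355.

[3] A. D. Mirlin, Phys. Rep. **326**, 259 (2000).

[4] V. L. Berezinskii, Sov. Phys. JETP **38**, 620 (1974); L. P. Gor'kov, O. N. Dorokhov and F. V. Prigara, Sov. Phys. JETP **57**, 838 (1983).

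[5] K. B. Efetov, *Supersymmetry in Disorder and Chaos* (Cambridge University Press, 1997).

[6] M. A. Skvortsov and P. M. Ostrovsky, JETP Lett. **85**, 72 (2007).

[7] E. Khalaf and P. M. Ostrovsky, arXiv:1707.03369.

[8] C. W. J. Beenakker, J. C. J. Paasschens and P. W. Brouwer, Phys. Rev. Lett. **76**, 1368 (1996); N. A. Bruce and J. T. Chalker, J. Phys. A **29**, 3761 (1996).

[9] M. Titov and C. W. J. Beenakker, Phys. Rev. Lett. **85**, 3388 (2000); A. Grabsch and C. Texier, J. Phys. A **53**, 425003 (2020).

[10] Y. V. Fyodorov, arXiv:2611.21067; Y. V. Fyodorov and P. Le Doussal, arXiv:2610.27154; A. Grabsch, arXiv:2611.34455.

[11] O. N. Dorokhov, Phys. Rev. B **37**, 10526 (1988); S. Bachmann, M. Butz and W. De Roeck, J. Stat. Phys. **148**, 164 (2012).

[12] A. Borodin and S. Péché, arXiv:0712.1086.

[13] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains* (AMS, 1963).

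[14] A. J. Di Scala and A. Loi, Adv. Math. **217**, 2336 (2008).

[15] E. Prato and S. Wu, alg-geom/9307005. For $U(N,N)$ see also Y. V. Fyodorov and E. Strahov, Nucl. Phys. B **630**, 453 (2002).

[16] Harish-Chandra, Amer. J. Math. **79**, 87 (1957); C. Itzykson and J.-B. Zuber, J. Math. Phys. **21**, 411 (1980).

[17] J. Baik and E. M. Rains, Duke Math. J. **109**, 1 (2001).

[18] S. Chandrasekhar, *Radiative Transfer* (Oxford University Press, 1950).

[19] M. Gaudin, J. Phys. (Paris) **37**, 1087 (1976).

[20] S. V. Manakov, Funct. Anal. Appl. **10**, 328 (1976).
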